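\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newenvironment{Mlist}{\begin{itemize}[topsep=2pt,itemsep=1pt,leftmargin=10mm]}{\end{itemize}}
\newcommand{\END}{\hfill\ensuremath{\vartriangleleft}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\img}{\operatorname{img}}
\newcommand{\bmd}{\operatorname{bmd}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\kf}{\kappa_f}
\newcommand{\mc}[1]{\lfloor#1\rfloor}

\title{Five base cases for rational surfaces\\ from three Riemann--Roch inequalities}
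\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\"uttler, Lubbes and Schicho reduce the search for projective isomorphisms
between parametrized rational surfaces to five base cases.
We give short proofs, valid in any characteristic, of the two theorems behind this reduction.
The base cases are read off from three Riemann--Roch inequalities,
without nef thresholds or vanishing theorems.
One supplementary claim of the second theorem is false as printed.
We give counterexamples and prove it with the necessary exceptions.
\\[2mm]
{\bf MSC2020:} 14J26, 14J50, 14C20
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that we want to know which projective transformations carry one
parametrized rational surface onto another.
J\"uttler, Lubbes and Schicho \cite{jls} approach this problem with three
operations on parametrizations, called reducers.
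Their method rests on two theorems: the reducers lose no isomorphisms,
and a surface that admits no further reduction belongs to one of five base cases.
We reprove these results as Theorems~\ref{thm:C} and~\ref{thm:B}.
Numbered references to \cite{jls} point to its arXiv version.

The ground field is algebraically closed and of any characteristic.
Let $\cM$ be the set of rational maps $f\colon\dom f\dashrightarrow\P^{\dim f}$
with coprime, linearly independent components,
where $\dom f$ is $\P^2$ or $\P^1\times\P^1$.
We write $\img f$ for the closure of the image.
For $f,g\in\cM$, the set $\cR(f,g)$ of \emph{compatible reparametrizations}
consists of the birational maps $r\colon\dom f\dashrightarrow\dom g$ with
$p\circ f=g\circ r$ for some linear isomorphism $p\colon\P^{\dim f}\to\P^{\dim g}$.
If $f$ and $g$ are birational, then these correspond to the projective isomorphisms
from $\img f$ to $\img g$.
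The two theorems answer the following question:
\begin{center}
\it What do the reducers preserve, and which maps in $\cM$ cannot be reduced?
\end{center}

In \cite{jls} the second theorem takes fourteen lemmas and relies on the
rationality theorem for the nef threshold, the bound on its denominator,
and Kawamata--Viehweg vanishing.
We need none of these.
If $H$ is the class of hyperplane sections and $K$ the canonical class,
then we apply the Riemann--Roch inequality to
\[
H+K,\qquad H\qquad\text{and}\qquad 2H+K.
\]
The first inequality isolates the del Pezzo surfaces.
In the remaining case the second meets the lower bound for the degree of a surface
and must be an equality; this replaces the vanishing theorem.
The third then produces the lines.
The first theorem follows, for all three reducers at once, from a computation with a single blowup.

We prove Theorem~\ref{thm:C} and the classification in Theorem~\ref{thm:B}a in full.
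Part~b of \cite[Theorem~2]{jls}, which says that a surface is never reduced to a curve,
does not hold as printed (see Example~\ref{exm:counter}).
Our Theorem~\ref{thm:B}b is that assertion with two explicit exceptions, both of which occur.

The surfaces at which adjunction stops are classically known, and we claim no
novelty for their list or for the use of the class $2H+K$.
The closest earlier treatment is \cite[Lemmas~A.7 and A.8]{sch98},
which we know from its restatement in \cite[Section~5]{sch06}.
We refer to \cite[Chapter~D]{reid} and \cite[Proposition~3]{lub} for
the approach through Mori theory,
and to \cite{maeda} for nef line bundles in any characteristic.

Several ingredients below are borrowed.
The passage to a minimal model goes back to Manin \cite{manin},
and Lemma~\ref{lem:nef} is well known \cite[Lemma~1]{hs}.
Adjoint series are compared on a common blowup in \cite[Section~3]{sch06} and in \cite{jls},
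and the genus computation in Lemma~\ref{lem:pencil}b also occurs in \cite[Lemma~14]{jls}.
Playing the number of sections against the degree is the idea behind
del Pezzo's surfaces of minimal degree \cite{eh} and Fujita's $\Delta$-genus.
The count in the proof of Theorem~\ref{thm:B}b adapts the classical argument
that an adjoint series composed with a pencil forces hyperelliptic hyperplane sections.

In Section~\ref{sec:pre} we fix notation and list the textbook facts that we use.
Section~\ref{sec:red} contains the statements and the counterexamples,
and Section~\ref{sec:proofs} the proofs.

\section{Notation and standard facts}
\label{sec:pre}

Throughout, $S$ is a smooth projective rational surface with canonical class~$K$.
We denote by $N(S)$ its lattice of divisor classes;
linear and numerical equivalence agree on~$S$.

\begin{definition}
For $c\in N(S)$, let $h^0(c):=\dim H^0(S,c)$ and let $\gcd c$ be the largest
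integer that divides~$c$, with $\gcd 0:=0$.
If $c$ is effective, then its \emph{moving part} $M\in N(S)$ is the class
that remains after removing the fixed components of~$|c|$.
Since $M$ is nef and both $M$ and $c-M$ are effective, we have
\begin{equation}
\label{eqn:M}
0\leq M^2\leq c\cdot M.
\end{equation}
\END
\end{definition}

\begin{definition}
A \emph{model} $(S,H)$ of $f\in\cM$ consists of a surface $S$,
identified birationally with $\dom f$ so that $f$ is a morphism on~$S$,
and the pullback $H$ of the hyperplane class.
The class $H$ is nef, and $H^2>0$ if and only if $\img f$ is a surface.
In that case $H^2=\deg f\cdot\deg\img f$.
Blowing up the base points of $f$ gives the \emph{base model} $(\bmd f,[f])$,
whose canonical class is denoted by~$\kf$.

A model is \emph{minimal} if no $(-1)$-curve is orthogonal to~$H$.
Contracting such a curve gives a model with a lattice of smaller rank,
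so minimal models exist.
\END
\end{definition}

\begin{definition}
Let $(S,H)$ be a model of $f$ and let $c\in N(S)$ be effective with moving part~$M$.
The series $|c|$ defines a map $\Psi_c\in\cM$ on $\dom f$, up to a choice of basis.
We put $\mc{c}:=[\Psi_c]$ and compute $c\cdot\mc{c}$ by pulling back to a common blowup.
Then $0\leq\mc{c}^2\leq M^2$ and $c\cdot\mc{c}=c\cdot M$, so that by \eqref{eqn:M}
\begin{equation}
\label{eqn:cM}
\mc{c}^2=c\cdot\mc{c}=0\quad\Longleftrightarrow\quad c\cdot M=0.
\end{equation}
\END
\end{definition}

We use the following facts, all valid in any characteristic.
For F1--F4 see \cite[Chapter~V]{har} and \cite{bad}.
\begin{Mlist}
\item[\bf F1.] (Riemann--Roch)
If a positive multiple of $c$ is effective and non-zero, then
\[
h^0(c)\geq 1+\tfrac12\,c\cdot(c-K)
\qquad\text{and}\qquad
h^0(c+K)\geq 1+\tfrac12\,c\cdot(c+K).
\]
Indeed, no positive multiple of $K$ is effective, so that $h^0(K-c)=h^0(-c)=0$.

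\item[\bf F2.] (Genus formula)
The integer $c\cdot(c+K)$ is even for all $c$.
For an integral curve $C$ it equals $2p_a(C)-2$, where $p_a(C)\geq0$,
with equality only if $C\cong\P^1$.

\item[\bf F3.] (Hodge index)
If $H^2>0$, $H\cdot c=0$ and $c^2\geq 0$, then $c=0$.

\item[\bf F4.]
If $S\not\cong\P^2$, then $S$ is an iterated blowup of a Hirzebruch surface.
Hence $K^2\leq 8$, and there is a morphism $S\to\P^1$ with general fiber~$\P^1$.

\item[\bf F5.]
An irreducible surface that spans $\P^n$ has degree at least $n-1$ \cite[Proposition~0]{eh}.

\item[\bf F6.]
Let $-K$ be nef with $d:=K^2>0$. Then $h^0(-K)=d+1$.
The series $|{-mK}|$ is base point free if $md\geq2$,
and if $md\geq 3$, then it maps $S$ birationally onto a del Pezzo surface,
possibly with rational double points \cite[Expos\'es~IV and~V]{dem}.
\end{Mlist}
In the proofs, F6 serves only to spell out base case B3 after we have shown that $H=-K$.
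The same properties of weak del Pezzo surfaces are quoted for this purpose in \cite[Lemma~13]{jls}.

\section{The reducers and the five base cases}
\label{sec:red}

We recall the definitions from \cite[Section~4]{jls} and state the two theorems.
Their proofs are postponed to Section~\ref{sec:proofs}.

\begin{definition}
For $f\in\cM$ put $\bp(f):=(h^0([f]),\,[f]^2,\,\gcd[f])$ and $c:=[f]+\kf$.
The \emph{reducer} $\br_i$ applies to $f$ if its \emph{condition} $\bc_i$ holds.
We write $\bc_i(f)=1$ in this case and $\bc_i(f)=0$ otherwise.
\[
\begin{array}{l@{\qquad}l}
\br_0(f):=\Psi_{[f]}, & \bc_0\colon\ \dim f<h^0([f])-1,\\[1mm]
\br_1(f):=\Psi_{c}, & \bc_1\colon\ h^0(c)\geq2 \text{ and not } \bigl([f]^2>\mc{c}^2=c\cdot\mc{c}=0\bigr),\\[1mm]
\br_2(f):=\Psi_{[f]/\gcd[f]}, & \bc_2\colon\ \gcd[f]>1.
\end{array}
\]
It is understood that $\br_2(f)$ exists only if $[f]/\gcd[f]$ is effective.

A function on $\cM$ is a \emph{projective invariant} if it takes the same value
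at $f$ and $g$ whenever $\cR(f,g)\neq\emptyset$.
The reducer $\br_i$ is \emph{compatible} if $\bc_i$ is a projective invariant and
$\cR(f,g)\subseteq\cR(\br_i(f),\br_i(g))$ whenever $\bc_i(f)=\bc_i(g)=1$.
\END
\end{definition}

\begin{remark}
For birational maps, a projective invariant depends only on the image up to projective isomorphism.
For arbitrary maps the above is the meaning used in the proof of \cite[Theorem~1]{jls}.
One cannot ask for more, as the identity of $\P^2$ and $(x_0^2:x_1^2:x_2^2)$ have the same image
but different values of~$\bp$.
\END
\end{remark}

\begin{theorem}
\label{thm:C}
Each of $\br_0$, $\br_1$ and $\br_2$ is compatible, and $\bp$ is a projective invariant.
\end{theorem}

\begin{definition}
Let $f\in\cM$ with $\bc_0(f)=\bc_1(f)=\bc_2(f)=0$ and put $d:=[f]^2$.
The five \emph{base cases} for $f$ are:
\begin{Mlist}
\item[\bf B1.] $d=1$, $h^0([f])=3$, and $\img f$ is the plane.
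\item[\bf B2.] $d=2$, $h^0([f])=4$, and $\img f$ is a quadric.
\item[\bf B3.] $1\leq d\leq 8$, $h^0([f])=d+1$, and for $\alpha:=\max(4-d,1)$ the map $\Psi_{\alpha[f]}$
is birational onto a del Pezzo surface, which is covered by conics if $d\geq3$.
\item[\bf B4.] $h^0(2[f]+\kf)\geq2$, $\mc{2[f]+\kf}^2=0$, and lines cover the surface $\img f$.
\item[\bf B5.] $h^0([f]+\kf)\geq2$, $\mc{[f]+\kf}^2=0$, and conics or lines cover the surface $\img f$.
\END
\end{Mlist}
\end{definition}

\begin{theorem}
\label{thm:B}
Let $f\in\cM$ satisfy $\bc_0(f)=\bc_1(f)=\bc_2(f)=0$.
\begin{Mlist}
\item[\bf a)]
If $[f]^2>0$, then one of the base cases B1--B5 holds for $f$.

\item[\bf b)]
If $[f]^2=0$, then $f$ is neither $h:=\br_1(g)$ nor $\br_2(h)$
for any $g\in\cM$ with $[g]^2>0$ and $\bc_1(g)=1$,
unless one of the following exceptions occurs:
\begin{Mlist}
\item[\bf E1.] The map $h$ is composed with a pencil of curves of arithmetic genus one,
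and $g$ maps a general such curve with degree two onto a line.
In particular, $g$ is not birational.
\item[\bf E2.] We have $f=\br_2(h)$, although $[h]^2>0$ and $\bc_1(h)=1$.
\end{Mlist}
\end{Mlist}
\end{theorem}

Part~b is printed in \cite{jls} without exceptions.
Exception E2 does not arise in \cite[Algorithm~3]{jls},
where $\br_2$ is applied only after $\br_1$ has stopped.
The next example shows that neither exception can be dropped from the theorem.

\begin{example}
\label{exm:counter}
Let $f\colon\P^2\dashrightarrow\P^1$ be a general pencil of cubics and let $S:=\bmd f$.
Write $e_0$ for the class of a line and $e_1,\ldots,e_9$ for the exceptional classes, and put
\[
P:=[f]=-K=3e_0-e_1-\cdots-e_9,\qquad L:=e_0-e_1-e_2.
\]
Then $P^2=0$, $h^0(P)=2$, $\gcd P=1$ and $h^0(P+K)=1$,
so that $\bc_0(f)=\bc_1(f)=\bc_2(f)=0$.

The class $L$ is that of a $(-1)$-curve with $P\cdot L=1$.
Hence $P+L$ is nef with $(P+L)^2=1$, and it is the pullback of the anticanonical class
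of the surface obtained by contracting~$L$.
Put $g_m:=\Psi_{m(P+L)}$.
By F6 we have $h^0(P+L)=2$, and thus $g_1=f$.
Again by F6, for $m\in\{2,3\}$ we have $\bmd g_m=S$ and
\[
[g_m]=m(P+L)=m\,(4e_0-2e_1-2e_2-e_3-\cdots-e_9),\qquad [g_m]^2=m^2>0.
\]
The adjoint class $c=[g_m]+K=(m-1)(P+L)+L$ satisfies $c\cdot L=-1$.
Thus $L$ is a fixed component and $\Psi_c=g_{m-1}$.
If $m=3$, then $\mc{c}^2=4$.
If $m=2$, then $c\cdot\mc{c}=(P+2L)\cdot P=2$.
In both cases $\bc_1(g_m)=1$, and we conclude that
\[
f=\br_1(g_2)\qquad\text{and}\qquad f=\br_2(g_2)=(\br_2\circ\br_1)(g_3).
\]
These are instances of E1 and E2; the map $g_2$ is Bertini's double cover of a quadric cone.
Since $g_3$ is birational and $f=(\br_1\circ\br_1)(g_3)$,
exception E1 can be reached from a birational input.
The argument in \cite{jls} breaks at Lemma~8c of that paper, which fails for the nef class $P+L$.
\END
\end{example}

\section{Proofs of the two theorems}
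\label{sec:proofs}

We first show that everything in Section~\ref{sec:red} can be computed on any model.

\begin{lemma}
\label{lem:model}
The following do not depend on the model $(S,H)$ of $f\in\cM$:
\begin{Mlist}
\item[\bf a)] the numbers $H^2$ and $\gcd H$;
\item[\bf b)] the number $h^0(c)$ and the map $\Psi_c$, for $c=tH+nK$ with
$t\in\Q$, $tH\in N(S)$ and $n\in\{0,1\}$;
\item[\bf c)] whether $c\cdot M=0$, where $c=H+K$ is effective with moving part~$M$.
\end{Mlist}
\end{lemma}

\begin{proof}
Any two models have a common iterated blowup \cite[Theorem~V.5.5]{har}.
It therefore suffices to compare $S$ with the blowup $\pi\colon S'\to S$ of one point.
If $E$ is the exceptional curve, then
\[
N(S')=\pi^*N(S)\oplus\Z E,\qquad H'=\pi^*H,\qquad K'=\pi^*K+E.
\]
This gives a).
In b) we have $c'=\pi^*c+nE$.
If $n=1$, then $c'\cdot E=-1$, so that every member of $|c'|$ contains~$E$.
Hence $|c'|=\pi^*|c|+nE$ for both values of~$n$, which gives b).
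In c) we have $M'=\pi^*M-mE$ for some $m\geq0$. Thus
\[
c'\cdot M'=c\cdot M+m
\qquad\text{and, by \eqref{eqn:M},}\qquad
c\cdot M\geq M^2=M'^2+m^2\geq m^2.
\]
It follows that $c'\cdot M'=0$ if and only if $c\cdot M=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $r\in\cR(f,g)$ and identify $\dom f$ with $\dom g$ by means of~$r$.
Then $f$ and $g$ differ by a linear isomorphism,
so that $\dim f=\dim g$ and a model $(S,H)$ of $f$ is also a model of~$g$.
By Lemma~\ref{lem:model} and \eqref{eqn:cM}, the values of $\bp$, $\bc_0$, $\bc_1$ and $\bc_2$
at $f$ and at $g$ can be computed on $(S,H)$, and hence they agree.
Moreover, $\br_i(f)$ and $\br_i(g)$ are defined by the same complete series on~$S$,
namely $|H|$, $|H+K|$ or $|H/\gcd H|$.
They differ only by a choice of basis, which means that $r\in\cR(\br_i(f),\br_i(g))$.
\end{proof}

Theorem~\ref{thm:B} needs two more lemmas.
In both, $(S,H)$ is a model of a map $f$ with $H^2>0$.

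\begin{lemma}
\label{lem:nef}
If $(S,H)$ is minimal and $t\in\Z_{>0}$, then $tH+K$ is nef as soon as it is effective.
\end{lemma}

\begin{proof}
Let $E$ be an integral curve with $(tH+K)\cdot E<0$.
Then $E^2<0$, since $tH+K$ is effective, and $K\cdot E<0$, since $H$ is nef.
By F2, $E$ is a $(-1)$-curve.
Now $tH\cdot E<1$ forces $H\cdot E=0$, contrary to minimality.
\end{proof}

\begin{lemma}
\label{lem:pencil}
Let $c\in N(S)$ have moving part $M$, where $h^0(c)\geq2$ and $M^2=0$.
\begin{Mlist}
\item[\bf a)]
The map $\Psi_c$ factors through a morphism $S\to\P^1$ whose general fiber $P$ is integral.
The class $M$ is a positive multiple of $P$, and
\[
H\cdot c\geq(h^0(c)-1)\,H\cdot P>0.
\]
\item[\bf b)]
If $c=tH+K$ with $t\in\Z_{>0}$ and $c\cdot M=0$, then $tH\cdot P=2$.
Hence $\img f$ is covered by curves of degree at most $2/t$.
\end{Mlist}
\end{lemma}

\begin{proof}
a) Since $M^2=0$, the series $|M|$ has no base points and maps $S$ onto a curve.
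Take the Stein factorization. Its base is $\P^1$ because $S$ is rational,
and its general fiber $P$ is integral \cite[Corollary~7.3]{bad}.
Thus $M=aP$, and the sections of $M$ come from $\mathcal O_{\P^1}(a)$, so that $a\geq h^0(c)-1$.
Finally, $H\cdot c\geq H\cdot M$ because $H$ is nef, and $H\cdot P>0$ by F3.

b) We have $P^2=0$ and $K\cdot P=-tH\cdot P<0$, and thus $K\cdot P=-2$ by F2.
The images of the fibers cover $\img f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}a]
By Lemma~\ref{lem:model} we may work on a minimal model $(S,H)$ of~$f$. Put
\[
d:=H^2\qquad\text{and}\qquad e:=H\cdot(H+K).
\]
As $\bc_0(f)=\bc_2(f)=0$, we have $f=\Psi_H$ and $\gcd H=1$.
If $S\cong\P^2$, then $H$ is the class of a line and B1 holds.
We therefore assume that $S\not\cong\P^2$, so that $K^2\leq8$ by F4.

Suppose that $h^0(H+K)\geq2$.
Since $\bc_1(f)=0$, the class $H+K$ is orthogonal to its moving part by \eqref{eqn:cM}.
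Then \eqref{eqn:M} and Lemma~\ref{lem:pencil}b with $t=1$ give B5.

Otherwise F1 gives
\[
1\geq h^0(H+K)\geq1+e/2.
\]
As $e$ is even, either $e=0$ or $e\leq-2$.

\emph{Case $e=0$.}
The class $H+K$ is effective, hence nef by Lemma~\ref{lem:nef}.
So $(H+K)^2\geq0$, and $H=-K$ by F3.
Thus $1\leq d\leq 8$, and F6 applies with $m=\alpha$, since $\alpha d\geq3$.
The general fiber $P$ of the morphism in F4 has $H\cdot P=-K\cdot P=2$.
For $d\geq3$ it is therefore mapped to a conic by the birational map~$\Psi_H$.
This is B3.

\emph{Case $e\leq-2$.}
The surface $\img f$ spans a projective space of dimension $h^0(H)-1$.
By F5 and F1,
\[
d\;\geq\;\deg\img f\;\geq\;h^0(H)-2\;\geq\;d-1-e/2\;\geq\;d.
\]
Equality holds throughout, so that $e=-2$, $h^0(H)=d+2$ and $\deg\img f=d$.
For $d=1$ this is B1, and for $d=2$ it is B2.
For $d\geq3$ put $c:=2H+K$. Then
\[
h^0(c)\geq1+H\cdot(2H+K)=d-1\geq2
\qquad\text{and}\qquad
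c^2=4e+K^2=K^2-8\leq0.
\]
By Lemma~\ref{lem:nef} the class $c$ is nef,
so its moving part $M$ satisfies $0\leq c\cdot M\leq c^2\leq0$.
Now \eqref{eqn:M}, \eqref{eqn:cM} and Lemma~\ref{lem:pencil}b with $t=2$ give B4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}b]
Suppose that $f\in\{h,\br_2(h)\}$, where $h=\br_1(g)$, $[g]^2>0$ and $\bc_1(g)=1$.

\emph{Case $[h]^2=0$.} We show that E1 holds.
Choose a model $(S,H)$ of $g$ on which $h$ is a morphism, and put $c:=H+K$.
The moving part $M$ of $c$ has $M^2=0$.
Since $\bc_1(g)=1$, we have $h^0(c)\geq2$ and $c\cdot M>0$ by \eqref{eqn:cM} and Lemma~\ref{lem:model}.
Let $P$ be as in Lemma~\ref{lem:pencil}a.
By F1 we have $H\cdot c\leq2\,(h^0(c)-1)$, and so that lemma yields $H\cdot P\leq2$.
From
\[
0<c\cdot P=H\cdot P+2p_a(P)-2
\]
we get $p_a(P)\geq1$.
The curve $g(P)$ is a line or an irreducible conic, hence isomorphic to $\P^1$,
so $g$ is not birational on~$P$.
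Therefore $g$ maps $P$ with degree two onto a line.

This line lies in a hyperplane, so $H-P$ is effective, and multiplication by one of its
sections embeds $H^0(S,P+K)$ into $H^0(S,c)$.
The quotient of two non-zero sections of $P+K$ is thus constant along a general fiber.
If they were independent, then a non-zero combination of them would vanish on that fiber,
and $K$ would be effective.
Hence $1\geq h^0(P+K)\geq p_a(P)$ by F1, and E1 holds.

\emph{Case $[h]^2>0$.}
Here $f=\br_2(h)$. We assume that E2 fails, so that $\bc_1(h)=0$, and derive a contradiction.
Choose a model $(S,H)$ of $h$ on which $f$ is a morphism.
Then $f=\Psi_b$, where $H=nb$ with $n\geq2$, and the moving part of $b$ has square $[f]^2=0$.

There is a nef class $A$ with $A\cdot(H+K)\leq0<A\cdot H$.
If $h^0(H+K)\leq1$, then $A:=H$ works by F1.
Otherwise the moving part of $H+K$ works, by $\bc_1(h)=0$ and F3.
It follows that $A\cdot(b+K)<0$, and thus $h^0(b+K)=0$.
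The two inequalities in F1 now give $b\cdot(b+K)\leq-2$ and $h^0(b)\geq b^2+2$.
On the other hand, Lemma~\ref{lem:pencil}a with $c=b$ gives, after division by $n$,
\[
b^2\geq(h^0(b)-1)\,b\cdot P\geq h^0(b)-1.
\]
This is the desired contradiction.
\end{proof}

\end{document}
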